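# BQP-Complete Susceptibilities at Ballistic Times under Arbitrary Local Perturbations of Fixed Strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** The response of a local detector to a distant phase can encode a quantum computation. The known construction needs a synchronized observation time and tolerates only special couplings that vanish with system size. We construct a time-independent, finite-range Hamiltonian on the square lattice whose remote susceptibility remains BQP-complete, at constant additive accuracy, under every static local perturbation below a fixed strength. The perturbation may act on all sites and need not respect any symmetry. The decision gap is independent of distance. It opens at a time proportional to the distance and persists up to any prescribed polynomial time. The initial state is a topologically ordered ground state excited by one local pulse. The pulse releases a Fibonacci anyon into a chiral channel that winds around pinned anyons. We also determine the coupling tolerance of the earlier ladder construction up to a constant factor and show that it tends to zero.

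## I. Introduction

Locality limits how fast a disturbance can travel through a quantum lattice [1], but the response inside the light cone can be as hard to predict as a quantum computation. A laboratory Hamiltonian is known only to a fixed accuracy per site. It is therefore natural to ask whether this hardness holds throughout a size-independent neighborhood of some local Hamiltonian.

Baez et al. [2] established BQP-hardness for dynamical structure factors, and related results are known for impurity models [3]. The closest work is that of Lyu [4]. There, a bond phase at distance $\Theta(d)$ from a single-site detector has a BQP-complete susceptibility, with a constant gap, at one synchronized time $t_\star=\Theta(d)$. The gap is proved to survive particular rung couplings of strength $O(1/d)$, and stability at fixed coupling is left open. Size-independent error thresholds are known for computation with engineered dissipation [5] or active error correction [6]. A closed system with a time-independent Hamiltonian has neither resource.

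A fixed perturbation threatens a computation of Feynman's type [7] in three ways. It corrupts the data. It can localize the moving cursor [8,9]. It also gives an energy density to any track that the cursor leaves behind, which confines the cursor in a linear potential.

Here we remove all three effects. The data are stored in the fusion space of non-Abelian anyons. The cursor is itself an anyon, so it leaves no locally visible track, and it moves in a chiral edge channel. An additional $\mathbb Z_2$ charge prevents it from switching branches where the channel crosses itself. The resulting susceptibility is stable under all weak static local perturbations and needs no synchronization. Compared with Ref. [4], the construction uses a plane instead of a ladder, a larger constant interaction range and local dimension, and an entangled initial state.

The main ingredients come from earlier work. Topological protection is due to Kitaev [10], universality of braiding to Freedman, Larsen, and Wang [11], and universality with one mobile anyon to Simon et al. [12]. We use the Levin–Wen model [13] with tails and local hopping [14,15], and the boundary-algebra argument of Jones et al. [16]. Our treatment of the perturbation follows the stability theory of Bravyi, Hastings, and Michalakis [17,18]. Positive commutators are an established tool for edge transport [19], and chiral edges have been proposed as carriers for Majorana gates [20]. The contribution here is an autonomous computation built from these ingredients, with a proof that its transport and local readout survive an extensive perturbation.

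Sections II and III give the model and the theorem. Section IV treats transport, and Sec. V treats stability, including the tolerance of the ladder. The appendices prove the supporting statements.

## II. Local Hamiltonian

Fix a uniform circuit family for a BQP-complete promise problem. Let $p_z$ be its acceptance probability on an input $z$ of length $n$, amplified so that $p_z\ge0.99$ or $p_z\le0.01$. The construction uses a large integer constant $R$, a source–detector distance $d$, and a time horizon $T\ge d$. Both $d$ and $T$ are polynomial in $n$.

Throughout, $n$ is sufficiently large, and $C$ denotes an absolute constant that may change between lines. A quantity is *negligible* if it decays faster than every power of $n$. Distances use the maximum norm, and $B_r(u)$ is the ball of radius $r$ about $u$.

### A. Geometry and local degrees of freedom

We use the following results on Fibonacci anyons, which have labels $1,\tau$ and fusion rule $\tau\otimes\tau=1\oplus\tau$. Encode each qubit in four anyons of trivial total charge, with its value given by the fusion channel of the first pair. A circuit can be compiled in polynomial time, to any fixed accuracy, into a braid [11,21]. That braid can be compiled into a *weave*, in which only the first anyon moves [12]. There are also weaves that approximate the identity while displacing the mobile anyon by two places [12].

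Take the first qubit as the output. Such displacements, followed if necessary by an exchange of the first pair, leave the mobile anyon immediately to the right of the first static anyon. We call the latter the *readout anyon*. For the basis state $\xi_z$ encoding $z$, this pair fuses to $\tau$ with probability within $1/R$ of $p_z$. The weave is independent of $z$.

Set $w=n^2$, and draw the weave on a coarse grid of spacing $100w$. The static anyons lie on the midline of one row of coarse cells. The weave is determined by the sequence of gaps in which the mobile anyon crosses this line. Give each crossing its own grid column and each horizontal connecting segment its own grid row. Let the last crossing use the leftmost column in its gap, and extend the first and last vertical segments to rays.

This gives a unit-speed path $\Gamma:\mathbb Z\to\mathbb Z^2$ whose only self-intersections are right-angle crossings. Let $\Gamma(a)$ be its last crossing of the midline. Put the readout anyon and the detector at $\Gamma(a)-(3,0)$, and the other static anyons at cell centers. The source $\Gamma(0)$ lies on the first ray, at distance $d$ from the detector. For $d$ above a fixed polynomial, $R^4<a\le2d-R$.

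The mobile particle lives on a straight strip that is folded into the plane:

$$
\Sigma=\{(x,y)\in\mathbb Z^2:|x|\le T^3,\ 0\le y\le w\},\qquad
\iota(x,y)=\Gamma(x)+(y,y).\tag{1}
$$

Here $\iota$ is 2-Lipschitz and at most two-to-one. The physical lattice $\Lambda$ is a square of polynomial size containing the construction well inside its boundary. It carries three layers.

1. **Registers.** Each $c\in\Sigma$ has a register at $\iota(c)$. It is empty or holds a particle with spin $\uparrow,\downarrow$ and species $\alpha_c\in\{0,1,2\}$. Its occupation is $n_c$. The source has a flag $\nu\in\{0,1\}$, and the detector has a level $j\in\{0,1,2\}$.

2. **String net.** The lattice carries the Fibonacci Levin–Wen model with one tail per vertex (Appendix A). Besides its usual constraints, we require the tail label to be $\tau$ exactly at static anyons, at particles, and at the source when $\nu=0$.

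3. **Gauge field.** Each edge of $\Sigma$ carries a qubit, placed at the image of one endpoint. We require $\prod\mathsf Z=1$ around every face of $\Sigma$ and $\prod_{e\ni c}\mathsf X_e=(-1)^{q_c}$ at every vertex. Here $q_c=n_c$, except that $q_{(0,0)}=n_{(0,0)}+\nu$.

The local dimension is bounded by an absolute constant. All constraints are commuting local projectors, denoted $C_i$.

### B. Local dynamics

The static part of the Hamiltonian is

$$
N=\nu+j+\sum_{c\in\Sigma}(6-\alpha_c)n_c+8\sum_i(1-C_i).\tag{2}
$$

Its spectrum consists of nonnegative integers. Let $P_k$ be the projector onto eigenvalue $k$. The ground space is the fusion space $\mathcal F$ of the static anyons and one anyon parked at the source.

At energy seven no constraint is violated, and at most one particle is present. The product of all Gauss constraints makes $\nu+\sum_cn_c$ even. Hence $\nu=1$, there is exactly one particle, and its species equals $j$.

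Moving the particle's tail along a path acts on the fusion space by braiding. The strip is simply connected, and the image of each of its faces contains no static anyon. Transport along the strip therefore identifies all these fusion spaces consistently:

$$
\operatorname{ran}P_7\cong\ell^2(\Sigma)\otimes\mathbb C^2_{\rm spin}\otimes\mathbb C^3_{j}\otimes\mathcal F.\tag{3}
$$

Let $\Pi$ be the projector on $\mathcal F$ for which the particle at $(a,0)$ and the readout anyon fuse to $\tau$. By construction,

$$
\big|\|\Pi\xi_z\|^2-p_z\big|\le1/R.\tag{4}
$$

For the hopping we take the Qi–Wu–Zhang Chern insulator [22], written on the half-plane $y\ge0$ as

$$
h=\sin k\,\sigma_z+(1-\cos k)\sigma_x+h_\perp,\qquad
h_\perp=\sum_{y\ge0}|y+1,\uparrow\rangle\langle y,\downarrow|+\text{h.c.}\tag{5}
$$

Here $k$ is the momentum along $x$. Restrict $h$ to $\Sigma$. Implement each hopping element by moving the particle, applying $\mathsf Z$ to the traversed edge, and moving the tail along the image of that edge.

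On the $R$ bonds $(x,0)\to(x+1,0)$ with $a\le x<a+R$, also apply $e^{-i\pi M/(2R)}$, where

$$
M=(|0\rangle\langle1|+|1\rangle\langle0|)\otimes(1-\Pi)
+(|0\rangle\langle2|+|2\rangle\langle0|)\otimes\Pi.\tag{6}
$$

Here $|j\rangle$ means that the species and the detector level both equal $j$, and $M$ vanishes when they differ. Reverse hops are the adjoints. These terms have range $O(R)$, because the two anyons are within that distance.

Multiply each term on both sides by all $C_i$ that overlap it, and call the sum $K$. Then $[K,N]=0$. Every term requires a nearby particle, so $\pm K\le CN$. The Hamiltonian is

$$
H=N+\lambda K,\tag{7}
$$

with an absolute constant $0<\lambda\le1$ such that $\pm\lambda K\le N/200$.

On $\operatorname{ran}P_7$, the operator $K$ acts as a one-particle matrix $h_1$ when $\Pi=0$ and as a matrix $h_2$ when $\Pi=1$. The matrix $h_b$ couples detector level $0$ to level $b$.

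## III. Remote response and locality bounds

### A. State preparation and local measurement

A *perturbation of strength $g$* is any sum

$$
V=\sum_{u\in\Lambda}\sum_{r\ge0}V_{u,r},\qquad
\operatorname{supp}V_{u,r}\subseteq B_r(u),\qquad
\|V_{u,r}\|\le ge^{-r},\tag{8}
$$

of Hermitian operators. It may couple the layers, violate constraints, and create particles. It may also depend on $z$.

Let $\Omega_z$ be the ground state of $H$ with fusion state $\xi_z$. Let $\Omega_z^V$ be its adiabatic continuation, defined by parallel transport in the ground band of $H+sV$ for $0\le s\le1$. Theorem 1 shows that this band stays gapped. If $VP_0=0$, then $\Omega_z^V=\Omega_z$. This special case includes couplings proportional to the particle occupation, as used in Ref. [4].

The source emits the wave packet

$$
\psi_0=R^{-2}\sum_{x=0}^{R^4-1}|x,0,\uparrow\rangle\otimes|j=0\rangle.\tag{9}
$$

Define a local operator $A_+$ that first projects onto zero energy of $N$ in a fixed neighborhood of this packet. It then sets $\nu=1$ and moves the parked anyon, with its gauge charge, into the packet with species $0$. Thus $A_+$ is a partial isometry, $A_+^2=0$, and $A_+\Omega_z=\psi_0\otimes\xi_z$. Set

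$$
A=A_++A_+^\dagger,\qquad G=\tfrac12(A^2+A),\qquad
\Psi_z=e^{-i\pi A/4}\Omega_z^V.\tag{10}
$$

Here $G$ is a projector on a source region of bounded size. The pulse is independent of $z$ and $V$.

The parameter $\theta$ is a static Peierls phase on the transitions into and out of $\operatorname{ran}G$. The detector measures the single-site effect $O=j/2$:

$$
H^V(\theta)=e^{i\theta G}(H+V)e^{-i\theta G},\qquad
F_z(\theta,t)=\langle\Psi_z|e^{itH^V(\theta)}Oe^{-itH^V(\theta)}|\Psi_z\rangle.\tag{11}
$$

The phase multiplies all such transitions, including those in $V$. If $[V,G]=0$, it affects $H$ alone. The susceptibility is $\chi_z^V(t)=\partial_\theta F_z(0,t)$.

As in Ref. [4], $[O,G]=0$ moves the phase onto the initial state. Since $G$ is a projector, $F_z$ has only the frequencies $0,\pm1$, and

$$
\chi_z^V(t)=i\langle\Psi_z|[G,O(t)]|\Psi_z\rangle
=\tfrac12\big[F_z(\pi/2,t)-F_z(-\pi/2,t)\big].\tag{12}
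$$

Here $O(t)$ evolves under $H+V$. Two settings therefore determine the susceptibility with a number of shots independent of distance.

### B. BQP-complete susceptibility at fixed perturbation strength

**Theorem 1 (Stable BQP-complete remote susceptibility).** For every $\delta>0$ there are constants $R,g_0,C_1>0$ and a polynomial $d_0$ with the following property. Let $d(n)\ge d_0(n)$ and $T(n)\ge C_1d(n)$ be polynomials. The Hamiltonians (7) are constructible in polynomial time and independent of $z$. Their local dimension, interaction range, and local norms are bounded independently of $n$. For all sufficiently large $n$, every instance $z$, and every perturbation of strength $g\le g_0$:

(a) For $0\le s\le1$, the ground band of $H+sV$ has negligible width and lies at least $1/2$ below the rest of the spectrum.

(b) At every time $C_1d\le t\le T$,

$$
\left|\chi_z^V(t)-\frac{1+p_z}{4}\right|\le\delta.\tag{13}
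$$

For $\delta=1/200$, estimating $\chi_z^V(t)$ to additive accuracy $1/100$ is therefore BQP-complete, with threshold $3/8$, for every choice of such perturbations and times.

To see the last assertion, note that Eq. (13) gives

$$
\chi_z^V(t)\ge0.4925\quad\text{(YES)},\qquad
0.245\le\chi_z^V(t)\le0.2575\quad\text{(NO)}.
$$

This proves hardness. Running the circuit to estimate $p_z$ within $1/50$ proves membership, even when $V$ is unknown. Parts (a) and (b) are proved in Sec. V.

### C. Lieb–Robinson bound on the onset time

Applying the Lieb–Robinson bound [1] to the commutator in Eq. (12) gives $|\chi_z^V(t)|\le C'e^{-\mu(d-v_{\rm LR}t)}$, with positive constants independent of size. A constant response thus requires $t=\Omega(d)$, and the onset time in Theorem 1 has optimal order.

## IV. Chiral transport and detector readout

Near zero energy, the boundary $y=0$ of the model (5) has a single mode, which moves in the positive $x$ direction. Weak disorder distorts a packet in this mode but cannot stop it. The packet spends a total time $O(R)$ near the detector, however much it has spread. The detector then retains a record of its passage.

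To state this precisely, write a matrix $v$ on $\ell^2(\Sigma)\otimes\mathbb C^2\otimes\mathbb C^3$ in blocks $v_{cc'}$, with $c=(x,y)$ and $c'=(x',y')$. Let $v^{\rm off}$ be the part that changes $j$.

**Lemma 1 (Transport and readout).** Let $C_0$ be a constant, and let $v$ be Hermitian with range at most $C_0n$. Suppose that, for every $c$,

$$
\sum_{c'}(1+|c-c'|)^3\|v_{cc'}\|\le R^{-2},\qquad
\sum_{c'}(1+|x-a|)(1+|x'-a|)\|v^{\rm off}_{cc'}\|\le R^{-2}.\tag{14}
$$

If $R$ is sufficiently large, $b\in\{1,2\}$, and $4d\le t\le T$, then $e^{-it(h_b+v)}\psi_0$ has detector level $b$ with probability at least $1-C/R$.

Appendix C gives the proof. The error is independent of the length of the channel.

## V. Stability under local perturbations

### A. Reduction to one-particle dynamics

Two lemmas reduce the many-body perturbation to a matrix of the form (14). For a region $B$, let $P_B$ project onto the common kernel of the terms of $N$ supported in $B$.

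**Lemma 2 (Action of local operators).** There is an absolute constant $C_0$ with the following property. Let $Y$ be supported in $B=B_r(u)$, where $1\le r\le n$, and set $B^+=B_{C_0r}(u)$. Let $Y_{cc'}$ denote the blocks of $P_7YP_7$.

(i) $P_{B^+}YP_{B^+}=\omega(Y)P_{B^+}$ for a number $\omega(Y)$.

(ii) Each block acts on $\mathcal F$ only through $1$ and $\Pi$, and vanishes if $|c-c'|>C_0r$.

(iii) Matrix elements that change $c$ or $j$ require $\iota(c),\iota(c')\in B$. Those that change $j$ also require the detector to lie in $B$.

(iv) If $B^+$ contains none of $\iota(c)$, the source site, and the detector, then $Y_{cc}=\omega(Y)$.

**Lemma 3 (Dressing).** For $g$ below a constant depending only on $R$, Theorem 1(a) holds, and there is a unitary $U$ such that

$$
\widetilde H:=U^\dagger(H+V)U=H+\sum_uY_u,\qquad [Y_u,P_0]=[Y_u,P_7]=0.\tag{15}
$$

Each $Y_u$ has Hermitian approximations $Y_u^{(r)}$ supported in $B_r(u)$, with $Y_u^{(0)}=0$ and

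$$
\|Y_u-Y_u^{(r)}\|\le g\zeta(r).\tag{16}
$$

Here $\zeta$ is nonincreasing, decays faster than every power, and depends only on $R$. For $Y$ of bounded norm and support, $\|U^\dagger YU-Y\|=O(g)$ uniformly in $n$. Finally, $\Omega_z^V=U\Omega_z$ up to a phase and a negligible error.

Appendices A and B prove these lemmas.

*Proof of Theorem 1.* Part (a) is contained in Lemma 3. For part (b), set $Y_{u,r}=Y_u^{(r)}-Y_u^{(r-1)}$, so that $\|Y_{u,r}\|\le2g\zeta(r-1)$. On $\operatorname{ran}P_7$, define

$$
v=\lambda^{-1}\sum_u\sum_{r=1}^n\big[P_7Y_{u,r}P_7-\omega(Y_{u,r})\big].\tag{17}
$$

The restriction of $\widetilde H$ to this space is $\lambda(K+v)$ plus a scalar, with error at most $|\Lambda|g\zeta(n)$. This error has a negligible effect up to time $T$.

By Lemma 2(ii), $v$ acts within each eigenspace of $\Pi$ as a one-particle matrix of range at most $C_0n$. Fix $c$ and $r$. By parts (iii) and (iv), a summand contributes to row $c$ only if $u$ is within $C_0r$ of $\iota(c)$, the source, or the detector. There are $O(r^2)$ such sites. Each contributes $O(r^2)$ blocks, all with $|c-c'|\le C_0r$. A block that changes $j$ has $|x-a|,|x'-a|\le Cr$, because only the final straight part of the strip approaches the detector. Both sums in Eq. (14) are therefore at most

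$$
Cg\lambda^{-1}\sum_{r\ge1}r^7\zeta(r-1),\tag{18}
$$

which is below $R^{-2}$ when $g\le g_0(R)$.

Write $\Phi_z=\psi_0\otimes\xi_z$. Applying Lemma 1 in both sectors and using Eq. (4), we obtain

$$
\langle\Phi_z|e^{it\widetilde H}Oe^{-it\widetilde H}|\Phi_z\rangle
=\frac{1+p_z}{2}+O(1/R),\qquad 4d/\lambda\le t\le T.\tag{19}
$$

Now conjugate Eq. (11) by $U$. Replacing the conjugates of $A,G,O$ by the original operators changes $F_z(\pm\pi/2,t)$ by at most $C_Rg$, where $C_R$ depends only on $R$. This bound is uniform in time, since these operators enter only before or after the evolution. Up to a negligible error, the state that evolves under $\widetilde H$ is then

$$
e^{-i\theta G}(\Omega_z-i\Phi_z)/\sqrt2.
$$

It lies in the span of $\Omega_z$ and $\Phi_z$, and has weight $(1+\sin\theta)/2$ on $\Phi_z$. The evolution preserves $P_0$, and $OP_0=0$. Equations (12) and (19) give

$$
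\left|\chi_z^V(t)-\frac{1+p_z}{4}\right|\le\frac CR+C_Rg.
$$

Choose $R$ large and then $g_0$ small, and take $C_1=4/\lambda$. ∎

### B. Coupling tolerance of the ladder

The ladder of Ref. [4] has no fixed tolerance, even within its own class of couplings. It has $L$ computational columns and a transport path with $m=\Theta(L^6)$ sites and hoppings $\gamma\sqrt{u(m-u)}/m$, where $\gamma=\Theta(1)$. The excitation has internal states $r=0,1$, and the rung coupling is $\sum_{u\le L}\sum_r n_{u,r}\otimes W_{u,r}$. The susceptibility $\chi_z$ is read at $t_\star=\pi m/(2\gamma)$. Denote its uncoupled value by $\chi_z^{(0)}$.

Define $t_L\in(0,t_\star)$ by $(m-1)\sin^2(\gamma t_L/m)=L$. Then $t_L=\Theta(\sqrt{mL})=\Theta(m^{7/12})$.

**Theorem 2 (Sharp tolerance of the ladder).** Every rung coupling with $\|W_{u,r}\|\le g$ satisfies $|\chi_z-\chi_z^{(0)}|\le2gt_L$. The coupling $W_{u,1}=-W_{u,0}=\frac{\pi}{4t_L}I$ gives $|\chi_z|<2/\sqrt L$ for every instance.

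The tolerance of the decision gap is thus $\Theta(m^{-7/12})$, for both general and exchange-odd couplings. This enlarges the window $O(1/m)$ that follows from the susceptibility estimates of Ref. [4]. Appendix D gives the proof.

## VI. Discussion and outlook

Theorem 1 shows that a BQP-complete remote susceptibility can persist throughout a neighborhood of a local Hamiltonian whose radius is independent of system size. After the initial pulse, the evolution uses no driving, dissipation, or intermediate measurement. The observation time need only lie between a ballistic onset and a chosen polynomial horizon.

The theorem concerns static perturbations at zero temperature. It assumes a ground state of the perturbed system with specified anyon charges, and these charges hold only the classical input. We have not optimized $g_0$ or the interaction range, and we do not address the phase-identification and learning results of Ref. [4].

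It remains open whether a comparable statement holds for product-state preparations. Such states generally have a nonzero energy density under an extensive perturbation, so the isolated-band argument used here does not apply to them.

## Appendix A: String-net states and local operators

### 1. Evaluation map

Let $d_1=1$, $d_\tau=(1+\sqrt5)/2$, and $D=1+d_\tau^2$. A vertex carries

$$
\bigoplus_{a_1,\dots,a_5\in\{1,\tau\}}\operatorname{Hom}(1,a_1\otimes\cdots\otimes a_5),
\qquad \langle f,f'\rangle=\frac{f^\dagger f'}{\sqrt{d_{a_1}\cdots d_{a_5}}}.
$$

Four labels belong to half-edges, and the fifth to a tail pointing in a fixed direction. The constraints match labels across edges and make the outer half-edges of $\Lambda$ trivial. The plaquette projector $B_p$ inserts a loop of type $s$ with weight $d_s/D$, passing beneath the tail.

For a rectangle $\mathcal R$, lead its tails out over the network and evaluate the diagram. This maps the states with matched edges to the morphism space of the outgoing legs and tails, with the same form of inner product. Let $E_{\mathcal R}$ be this map multiplied by $D^{-1/2}$ per plaquette. Then

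$$
E_{\mathcal R}E_{\mathcal R}^\dagger=1,\qquad
E_{\mathcal R}^\dagger E_{\mathcal R}=\prod_{p\subset\mathcal R}B_p.\tag{A1}
$$

Without tails, this is Theorem 2.9 of Ref. [15], whose Sec. 3 treats the model with additional braided legs. The extension can also be seen by evaluating in steps. Contracting an edge of a spanning tree is unitary, and so is braiding a tail past a strand. These steps intertwine the plaquette operators and leave nested loops that enclose no tail. Closing an innermost loop is $D^{1/2}$ times a coisometry whose initial projector is the corresponding $B_p$.

For $\mathcal R=\Lambda$, Eq. (A1) identifies the constrained space with the fusion space of the tails. Evaluation in $\Lambda$ factors through evaluation in any smaller rectangle. Hence a tail displacement or fusion projector $f$ inside $\mathcal R$ is implemented by the local operator $E_{\mathcal R}^\dagger fE_{\mathcal R}$. This defines the tail operations of Secs. II and III. Displacements keep the tail direction fixed, so a contractible displacement produces no twist.

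### 2. Proof of Lemma 2

By linearity, assume that $Y$ is a product over the three layers and that its gauge factor is a Pauli operator.

*Geometry.* The ball $B$ meets the images of at most two straight parts of the strip. Its preimage in each part has diameter $O(r)$. The relevant vertices and edges of $\Sigma$ therefore lie in at most two rectangular boxes of side $O(r)$. Merge the boxes if their distance is at most four. Since $r\le n\ll w$, their complement in $\Sigma$ is connected. Their images lie within $O(r)$ of $u$.

*Gauge layer.* If the Pauli operator anticommutes with a face constraint, its compression vanishes. Otherwise, its $\mathsf X$ part is the coboundary of a set of vertices. Because the complement of the boxes is connected, this set can be chosen inside the boxes. The $\mathsf X$ part is then a product of nearby Gauss operators and acts as a known sign.

The $\mathsf Z$ part flips an even number of charges in each box. If it flips none, it is a product of face operators inside the boxes. Thus the gauge factor compresses to a scalar under the nearby constraints. It can move the particle from $c$ to $c'\ne c$ only if both lie in the same box, which gives the range bound in (ii).

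*String-net layer.* This step adapts the argument of Ref. [16]. Choose a square $\mathcal R$ of radius $O(r)$, intersected with $\Lambda$, that contains $B$ and the images of the boxes. Choose it so that the vertices carrying legs into $\Lambda\setminus\mathcal R$ lie outside $B$ and carry no $\tau$ tail. This is possible because at most two $\tau$ tails are nearby. There are two only when they belong to the particle and the readout anyon.

Let $\mathcal L$ be the direct sum, over all labelings, of the tensor product of these legs. Let $\mathcal T$ be the product of the tails in $\mathcal R$. Equation (A1) identifies the constrained space with $\operatorname{Hom}(\mathcal L,\mathcal T)$.

The vertices carrying the legs form a path, after one edge is cut if they form a cycle. Evaluation on a path is unitary. Precomposition by any element of $\operatorname{End}(\mathcal L)$ is consequently implemented by an operator on that path, and this operator commutes with $Y$. The adjoint of a precomposition is again a precomposition. It is the same one on the path and on $\mathcal R$, since the weights involved depend only on the leg labels. The compression of the string-net factor is therefore an $\operatorname{End}(\mathcal L)$-module map

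$$
\operatorname{Hom}(\mathcal L,\mathcal T)\longrightarrow\operatorname{Hom}(\mathcal L,\mathcal T'),
$$

where $\mathcal T'$ describes the final tails. The object $\mathcal L$ contains both simple objects. By Schur's lemma, such a map is composition with a morphism $\mathcal T\to\mathcal T'$.

If the particle moves, identify $\mathcal T'$ with $\mathcal T$ by transport within its box. With at most one $\tau$ tail, the morphism is a scalar. With two, it belongs to $\operatorname{End}(\tau\otimes\tau)$, which is spanned by $1$ and $\Pi$.

*Conclusion.* Choose $C_0$ so that $B^+$ contains all the constraints used above. On $\operatorname{ran}P_{B^+}$ the registers are fixed and there is at most one $\tau$ tail, which proves (i). The same analysis at energy seven proves (ii). Part (iii) holds because $Y$ cannot change a register outside $B$, and a change of $j$ within $\operatorname{ran}P_7$ also changes the species. Under the hypothesis of (iv), states with the particle at $c$ belong to $\operatorname{ran}P_{B^+}$, so (i) applies. ∎

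## Appendix B: Dressing of the low-energy bands

We prove Lemma 3 by the method of Ref. [18], based on quasi-adiabatic continuation [23]. We give the argument because we need termwise commutation with an excited band.

We use the following consequence of Lieb–Robinson bounds (Lemmas 1 and 2 of Ref. [18]). Suppose an operator is localized near $u$, with tails bounded by $g$ times a superpolynomially decaying function. It retains this form, uniformly in system size, under either of two operations:

- evolution for unit time by a Hamiltonian of bounded strength with such tails;
- averaging its evolution under an exponentially local Hamiltonian against a bounded, superpolynomially decaying function of time.

### 1. Construction of the unitary

Let $H_s=H+sV$, let $\tau_t^s$ be its Heisenberg evolution, and let $V_u=\sum_rV_{u,r}$. Choose a real, even Schwartz function $\phi$ of integral one whose Fourier transform vanishes outside $(-1/2,1/2)$. Let $\eta$ be the odd function equal to $\int_t^\infty\phi$ for $t>0$. Define

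$$
\mathcal D_s=\int\eta(t)\tau_t^s(V)\,dt,\qquad
\partial_sU_s=i\mathcal D_sU_s,\qquad U_0=1.
$$

Integration by parts gives $V+i[H_s,\mathcal D_s]=\int\phi(t)\tau_t^s(V)\,dt$. Hence

$$
U_s^\dagger H_sU_s=H+\sum_uY_u(s),\qquad
Y_u(s)=\int_0^s ds'\int dt\,\phi(t)\,U_{s'}^\dagger\tau_t^{s'}(V_u)U_{s'}.\tag{B1}
$$

The quoted locality results give Eq. (16) for every $s$. They also give $\|[\mathcal D_s,Y]\|=O(g)$ for bounded local $Y$, and hence $\|U_s^\dagger YU_s-Y\|=O(g)$.

Order the eigenvalues of $H_s$ and of $N$. Define band $k$ of $H_s$ by the indices at which $N$ has eigenvalue $k$. At $s=0$, the projectors onto bands $0$ and $7$ are $P_0$ and $P_7$.

Suppose that both bands are isolated by gaps of at least $1/2$ on $[0,s]$. Each filtered operator $\int\phi(t)\tau_t^{s'}(V_u)\,dt$ changes energy by less than $1/2$, so it commutes with both band projectors. The derivative of $U_{s'}^\dagger H_{s'}U_{s'}$ therefore commutes with that operator's band projectors, which are consequently constant. It follows that every $Y_u(s)$ commutes with $P_0$ and $P_7$.

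### 2. Persistence of the gaps

Under the same supposition, fix $u$. Put $y_u=\omega(Y_u^{(n)})$, $Q_0=1$, and $Q_r=P_{B_{C_0r}(u)}$ for $1\le r\le n$. Since $[Y_u,P_0]=0$,

$$
\|(Y_u-y_u)P_0\|=\|P_0(Y_u-Y_u^{(n)})P_0\|\le g\zeta(n).
$$

Lemma 2(i), applied to the square of $Z=Y_u^{(r)}-y_u$, gives $\|ZQ_r\|=\|ZP_0\|$. Thus

$$
\|(Y_u-y_u)Q_r\|\le3g\zeta(r),\qquad 0\le r\le n,\tag{B2}
$$

where the case $r=0$ follows directly from Eq. (16).

The projectors $S_r=Q_{r-1}-Q_r$ for $1\le r\le n$, together with $S_{n+1}=Q_n$, are orthogonal and sum to one. By Eq. (B2), the $(r,r')$ block of $Y_u-y_u$ has norm at most $3g\zeta(\max(r,r')-1)$. Bounding the quadratic form by its row sums gives

$$
\pm(Y_u-y_u)\le g\sum_{r=1}^{n+1}\widetilde\zeta(r)S_r,\qquad
\widetilde\zeta(r)=3\sum_{r'\ge1}\zeta(\max(r,r')-1).
$$

The function $\widetilde\zeta$ also decays faster than every power. For $r\le n$, the projector $S_r\le1-Q_r$ is bounded by the sum of the terms of $N$ in $B_{C_0r}(u)$. Summing over $u$,

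$$
\pm\sum_u(Y_u-y_u)\le Cg\Big(\sum_rr^2\widetilde\zeta(r)\Big)N+\epsilon_n,
\qquad\epsilon_n=g|\Lambda|\widetilde\zeta(n+1).
$$

Here $\epsilon_n$ is negligible. For small $g$ we obtain

$$
0.99N-\epsilon_n\le U_s^\dagger H_sU_s-\sum_uy_u\le1.01N+\epsilon_n.\tag{B3}
$$

By the min–max principle, both bands have gaps larger than $3/4$, and the ground band has width at most $2\epsilon_n$. By continuity, the gaps never fall to $1/2$. The argument therefore applies on all of $[0,1]$, and we take $U=U_1$.

### 3. Adiabatic continuation

Write the parallel-transported state as $U_s\varphi_s$ with $\varphi_s\in\operatorname{ran}P_0$. Parallel transport means that its derivative is orthogonal to the ground band, so

$$
\partial_s\varphi_s=-iP_0U_s^\dagger\mathcal D_sU_sP_0\,\varphi_s.
$$

Truncate each quasi-local term of $U_s^\dagger\mathcal D_sU_s$ at radius $n$. Lemma 2(i) shows that the generator is a scalar up to a negligible error. Hence $\Omega_z^V=U\Omega_z$ up to a phase and a negligible error. ∎

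## Appendix C: Edge transport with disorder

We prove Lemma 1 on the half-plane, with $v$ extended by zero, and then restore the boundaries. Matrix norms are bounded by the Schur test. All constants are independent of $R$.

### 1. Edge inequalities

Let $X$ be the $x$ coordinate, $\mu=1-\cos k$, and $P_{\rm e}$ the projector onto $y=0$ with spin $\uparrow$. Equation (5) gives

$$
h^2=\sin^2k+(\mu\sigma_x+h_\perp)^2,\qquad h_\perp^2=1-P_{\rm e},\qquad
J:=i[h,X]=\cos k\,\sigma_z+\sin k\,\sigma_x.
$$

For $|k|\le\pi/2$, we have $\mu\le|\sin k|$. For the remaining momenta, $1\le\mu\le2$ and $h^2\ge\sin^2k+(\mu-1)^2=1$. Thus $\|\mu\varphi\|\le2\|h\varphi\|$ for every $\varphi$. Writing $h_\perp=(\mu\sigma_x+h_\perp)-\mu\sigma_x$ and $1-J=(1-\sigma_z)+\mu\sigma_z-\sin k\,\sigma_x$, we find

$$
\|(1-P_{\rm e})\varphi\|\le3\|h\varphi\|,\qquad
\|(1-J)\varphi\|\le9\|h\varphi\|.\tag{C1}
$$

### 2. Rotating frame and ballistic motion

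Let $M_b=|0\rangle\langle b|+|b\rangle\langle0|$, and let $W$ act on column $x$ as

$$
\exp\!\Big[-\frac{i\pi}{2R}\min\{\max(x-a,0),R\}\,M_b\Big].
$$

This removes the detector rotation from row zero:

$$
h':=W^\dagger(h_b+v)W=h+\Delta+W^\dagger vW.
$$

Here $\Delta$ is a nearest-neighbor matrix with entries $O(1/R)$, supported on $a\le x\le a+R$ and $y\ge1$. In particular, $\|h'-h\|\le C/R$ and $\|i[h',X]-J\|\le C/R$.

We have $W\psi_0=\psi_0$, $\Delta\psi_0=0$, and $\|h\psi_0\|=\sqrt2/R^2$, so $\|h'\psi_0\|\le C/R^2$. Choose a smooth function $0\le\vartheta\le1$ that equals one on $[-1/2,1/2]$ and vanishes outside $[-1,1]$. Set $\psi(t)=e^{-ith'}\vartheta(Rh')\psi_0$. Then

$$
\|\psi(t)-e^{-ith'}\psi_0\|\le2R\|h'\psi_0\|\le C/R.\tag{C2}
$$

The vector $\psi(t)$ lies in the range of the spectral projector $E=\mathbf1(|h'|\le1/R)$.

For a smooth, compactly supported $q(\epsilon)=\int\hat q(t)e^{it\epsilon}dt$, Duhamel's formula gives

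$$
\|[q(h'),Z]\|\le\|[h',Z]\|\int|t\hat q(t)|\,dt.\tag{C3}
$$

Taking $Z=X$ shows that $\|X\psi(0)\|\le R^4+CR$. Equation (C1) gives $\|(i[h',X]-1)\psi(t)\|\le C/R$. Integrating the Heisenberg equation for $X$,

$$
\|(X-t)\psi(t)\|\le CR^4+Ct/R.\tag{C4}
$$

For $t\ge4d\ge2(a+R)$ and large $n$, it follows that

$$
\|\mathbf1(X<a+R)\psi(t)\|\le C/R.\tag{C5}
$$

### 3. Time spent near the detector

Define the multiplication operators

$$
f(x)=\big[1+(x-a)^2/R^2\big]^{-1/2},\qquad
\Xi(x)=R\arctan\frac{x-a}{R}.
$$

Then $\Xi'=f^2$. The function $f^{-1}\ge1$ is $(1/R)$-Lipschitz, so $\|[h',f^{-1}]\|\le C/R$.

On $\operatorname{ran}E$, we have $h'=q(h')$ with $q(\epsilon)=\epsilon\,\vartheta(R\epsilon/2)$. This function is bounded by $2/R$, and $\int|t\hat q(t)|dt$ is independent of $R$ by scaling. For $\psi\in\operatorname{ran}E$,

$$
fh'\psi=\big(q(h')+f[q(h'),f^{-1}]\big)f\psi,\qquad
[h',f]\psi=-f[h',f^{-1}]f\psi.
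$$

Both vectors have norm at most $(C/R)\|f\psi\|$, using Eq. (C3) for the first. Therefore

$$
\|hf\psi\|\le(C/R)\|f\psi\|.\tag{C6}
$$

By the mean value theorem, the ratio

$$
\frac{\Xi(x')-\Xi(x)}{(x'-x)f(x)f(x')}
$$

lies between $(1+|x-x'|/R)^{-2}$ and $(1+|x-x'|/R)^2$. Together with Eq. (14), this gives $i[h',\Xi]=f\,[J+O(1/R)]\,f$, where the error is in operator norm. For large $R$, Eqs. (C1) and (C6) now imply

$$
\partial_t\langle\psi(t)|\Xi|\psi(t)\rangle\ge\tfrac12\|f\psi(t)\|^2.
$$

The range of $\Xi$ has length $\pi R$, so

$$
\int_0^\infty\|f\psi(t)\|^2dt\le2\pi R.\tag{C7}
$$

### 4. Detector record

Let $Q$ project onto $j=0$ in the rotating frame. In the original frame, $WQW^\dagger$ projects onto level $0$ for $x\le a$ and onto level $b$ for $x\ge a+R$. We show that $Q$ is almost conserved. It commutes with $h$, so only $\Delta$ and $v$ contribute.

On the support of $\Delta$, we have $P_{\rm e}=0$ and $f^2\ge1/2$. Equations (C1) and (C6) give

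$$
|\langle\psi|[\Delta,Q]|\psi\rangle|
\le\frac CR\|(1-P_{\rm e})f\psi\|^2\le\frac C{R^3}\|f\psi\|^2.
$$

A level-preserving block of $v$ contributes nothing to $[v,WQW^\dagger]$ if $x,x'\le a$ or $x,x'\ge a+R$. For every other such block, $f(x)^{-1}$ and $f(x')^{-1}$ are at most $2+|x-x'|$. The first condition in Eq. (14) controls these blocks, and the second controls $v^{\rm off}$. Hence

$$
\|f^{-1}[W^\dagger vW,Q]f^{-1}\|\le C/R^2.
$$

It follows that $|\partial_t\langle Q\rangle|\le CR^{-2}\|f\psi(t)\|^2$. Since $Q\psi_0=\psi_0$, Eqs. (C2) and (C7) give $\langle Q\rangle\ge1-C/R$ at all times $t\ge0$. Combining this with Eqs. (C2) and (C5) proves the lemma on the half-plane.

### 5. Finite strip

Set $\ell=C_0n$. Let $\rho_i(y)$ rise linearly from zero at $y=2i\ell$ to one at $y=(2i+1)\ell$, and be constant on either side. For $i\ge1$, we have $P_{\rm e}\rho_i=0$, $[h',\rho_i]=[h',\rho_i]\rho_{i-1}$, and $\|[h',\rho_i]\|\le C/\ell$. Also $\|\rho_ih'E\|\le\|\rho_iE\|/R$. Equation (C1) gives

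$$
\|\rho_iE\|\le3\|h\rho_iE\|\le\frac CR\|\rho_iE\|+\frac C\ell\|\rho_{i-1}E\|.
$$

Thus $\|\rho_iE\|\le2^{-i}$. Since $w=n^2$, the part of $\psi(t)$ with $y>w$ is exponentially small in $n$ at all times. By Eq. (C4), the part with $|x|>T^3$ has norm at most $C/T^2$ for $t\le T$.

The strip Hamiltonian is $h'_\Sigma=\mathbf1_\Sigma h'\mathbf1_\Sigma$. Duhamel's formula gives

$$
\|e^{-ith'_\Sigma}\mathbf1_\Sigma\psi(0)-\mathbf1_\Sigma\psi(t)\|
\le C\int_0^T\|(1-\mathbf1_\Sigma)\psi(s)\|\,ds,
$$

which tends to zero with $n$. This proves Lemma 1. ∎

## Appendix D: Coupling tolerance of the ladder

We prove Theorem 2. Let $\Psi_r(t)$ be the joint state of the computer and the excitation's position, for internal state $r$ and initial position $u=1$. Let $\Psi^{(0)}(t)$ be the uncoupled state. The two-setting formula of Ref. [4] reads

$$
\chi_z=\tfrac12\operatorname{Re}\langle\Psi_0(t_\star)|\big(|m\rangle\langle m|\otimes B_a\big)|\Psi_1(t_\star)\rangle,
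\qquad0\le B_a\le1.\tag{D1}
$$

In $\Psi^{(0)}(t)$, the position $u-1$ is binomial with $m-1$ trials and success probability $\sin^2(\gamma t/m)$ [24]. For $\alpha,\beta\in[0,\pi/2]$, the relative entropy of two Bernoulli distributions is at least their Rényi divergence of order $1/2$:

$$
D(\sin^2\beta\,\|\sin^2\alpha)\ge-2\ln\cos(\alpha-\beta)\ge(\alpha-\beta)^2.
$$

The Chernoff bound, applied on either side of $t_L$, therefore gives

$$
\|(\mathbf1_{u\le L}-\mathbf1_{t\le t_L})\Psi^{(0)}(t)\|
\le\exp\!\Big[-\frac{(m-1)\gamma^2(t-t_L)^2}{2m^2}\Big].
$$

The integral $\mathcal I$ of the left side over $[0,t_\star]$ obeys

$$
\mathcal I\le\frac m\gamma\sqrt{\frac{2\pi}{m-1}}\le t_L\sqrt{\frac{2\pi}{L}}\le t_L,
$$

where we used $L\ge24$.

The coupling acts only at $u\le L$. Duhamel's formula thus gives $\|\Psi_r(t_\star)-\Psi^{(0)}(t_\star)\|\le g(t_L+\mathcal I)\le2gt_L$. Equation (D1) yields the first assertion.

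For $W_{u,1}=-W_{u,0}=gI$, compare the potentials $\pm g\mathbf1_{u\le L}$ with the scalars $\pm g\mathbf1_{t\le t_L}$. The two final states are within $g\mathcal I$ of $e^{\mp igt_L}\Psi^{(0)}(t_\star)$. Hence

$$
|\chi_z-\chi_z^{(0)}\cos(2gt_L)|\le g\mathcal I.
$$

At $g=\pi/(4t_L)$, the cosine vanishes and $g\mathcal I\le(\pi/4)\sqrt{2\pi/L}<2/\sqrt L$. ∎

## References

[1] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972); B. Nachtergaele and R. Sims, Commun. Math. Phys. **265**, 119 (2006).

[2] M. L. Baez, M. Goihl, J. Haferkamp, J. Bermejo-Vega, M. Gluza, and J. Eisert, Proc. Natl. Acad. Sci. U.S.A. **117**, 26123 (2020).

[3] J. Jiang, N. Ju, O. Parekh, C. Rayudu, and A. Zhao, arXiv:2610.02167; S. Arunachalam, S. Bravyi, A. Chowdhury, A. Dutt, A. Gheorghiu, and Z. Li, arXiv:2610.02130.

[4] Y. Lyu, *BQP-Complete Susceptibilities Observable at Ballistic Times in Local Quantum Dynamics*, arXiv:2611.09563.

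[5] G. Dünnweber, G. Styliaris, and R. Trivedi, arXiv:2601.20818.

[6] A. Lyons and B. J. Brown, arXiv:2602.11258.

[7] R. P. Feynman, Found. Phys. **16**, 507 (1986).

[8] J. P. Keating, N. Linden, J. C. F. Matthews, and A. Winter, Phys. Rev. A **76**, 012315 (2007).

[9] A. Ciani, B. M. Terhal, and D. P. DiVincenzo, arXiv:1812.00454.

[10] A. Yu. Kitaev, Ann. Phys. **303**, 2 (2003).

[11] M. H. Freedman, M. Larsen, and Z. Wang, Commun. Math. Phys. **227**, 605 (2002); **228**, 177 (2002).

[12] S. H. Simon, N. E. Bonesteel, M. H. Freedman, N. Petrovic, and L. Hormozi, Phys. Rev. Lett. **96**, 070503 (2006).

[13] M. A. Levin and X.-G. Wen, Phys. Rev. B **71**, 045110 (2005).

[14] Y. Hu, N. Geer, and Y.-S. Wu, arXiv:1502.03433; J. Christian, D. Green, P. Huston, and D. Penneys, arXiv:2303.04711.

[15] D. Green, P. Huston, K. Kawagoe, D. Penneys, A. Poudel, and S. Sanford, arXiv:2305.14068.

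[16] C. Jones, P. Naaijkens, D. Penneys, and D. Wallick, arXiv:2307.12552.

[17] S. Bravyi, M. B. Hastings, and S. Michalakis, J. Math. Phys. **51**, 093512 (2010).

[18] S. Bravyi and M. B. Hastings, Commun. Math. Phys. **307**, 609 (2011), arXiv:1001.4363.

[19] S. De Bièvre and J. V. Pulé, Math. Phys. Electron. J. **5**, 3 (1999); J. Fröhlich, G. M. Graf, and J. Walcher, Ann. Henri Poincaré **1**, 405 (2000).

[20] B. Lian, X.-Q. Sun, A. Vaezi, X.-L. Qi, and S.-C. Zhang, Proc. Natl. Acad. Sci. U.S.A. **115**, 10938 (2018); C. W. J. Beenakker et al., Phys. Rev. Lett. **122**, 146803 (2019).

[21] L. Hormozi, G. Zikos, N. E. Bonesteel, and S. H. Simon, Phys. Rev. B **75**, 165310 (2007).

[22] X.-L. Qi, Y.-S. Wu, and S.-C. Zhang, Phys. Rev. B **74**, 085308 (2006).

[23] M. B. Hastings and X.-G. Wen, Phys. Rev. B **72**, 045141 (2005).

[24] M. Christandl, N. Datta, A. Ekert, and A. J. Landahl, Phys. Rev. Lett. **92**, 187902 (2004).
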